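\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[matrix,arrow,curve]{xy}
\usepackage{hyperref}

\newcommand{\La}{\Lambda}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\wt}{\widetilde}
\newcommand{\Adj}{\operatorname{Ad}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\tc}{\rightleftarrows}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\begin{document}

\title[A short proof of the Reconstruction Theorem]
{Periodicity shadows: a short proof of the Reconstruction Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Skowyrski's Reconstruction Theorem recovers the Gabriel quiver of an algebra of
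generalized quaternion type from its periodicity shadow by attaching loops and
disjoint $2$-cycles, each $2$-cycle lying in a block of one of four shapes. We give
a short proof. The original case analysis is replaced by one proposition: if both
ends of a $2$-cycle have further neighbours, then every other arrow meeting the
$2$-cycle forms a triangle with one of its arrows. This is proved by prolonging the
arms of a single tree of type $\bE_6$. The only classification used is that of tame
quivers.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

We fix an algebraically closed field $K$. Algebras are finite-dimensional, basic and
indecomposable, and modules are finite-dimensional right modules. An algebra is
written as $\La=KQ/I$, where $Q$ is its Gabriel quiver and $I$ is an admissible
ideal. Representation-finite algebras are counted among the tame ones. The syzygy
operator is denoted by $\Omega$, and the \emph{period} of a module $M$ is the least
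$d\geqslant1$ with $\Omega^dM\cong M$, if there is one.

Erdmann's study of blocks with generalized quaternion defect groups \cite{E} led to
the algebras of quaternion type. Erdmann and Skowro\'nski \cite{ES} enlarged this
class as follows. An algebra is of \emph{generalized quaternion type}, or a
\emph{GQT algebra}, if it is symmetric, tame and representation-infinite, and all
its simple modules have period $4$. The case of $2$-regular quivers is treated in
\cite{ES}, and further restrictions on quivers and relations are found in
\cite{EHS}.

For arbitrary quivers, Skowyrski \cite{Sk} proposed to separate the $2$-cycles from
the remaining arrows. A \emph{$2$-cycle} $i\tc j$ is a pair of opposite arrows
between two different vertices. Deleting the loops of $Q$ gives a quiver $Q^\circ$,
and then deleting $2$-cycles until none is left gives a quiver $Q^\times$. If
$q_{uv}$ is the number of arrows $u\to v$ in $Q$, then $Q^\times$ is encoded by the
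matrix
\[
\Adj_Q=[q_{uv}-q_{vu}]=\Adj_{Q^\times},
\]
called the \emph{shadow} of $\La$. The \emph{tame periodicity shadows} are the
matrices satisfying certain conditions, recalled in Section \ref{sec:4}; for small
sizes they are computed in \cite{BS}. The position of the $2$-cycles is described in
terms of blocks. A \emph{block} in $Q$ is a subquiver with black ($\bullet$) and
white ($\circ$) vertices which contains every arrow of $Q$ that starts or ends at a
black vertex.

Our aim is to give a simpler proof of the main result of \cite{Sk}, known as the
Reconstruction Theorem.

\begin{mthm}
For every $n\geqslant1$ there is a finite set $\bS(n)$ of tame periodicity shadows
of size $n$ such that the following holds for each GQT algebra whose Gabriel quiver
$Q$ has $n$ vertices.
\begin{enumerate}
\item[(a)] The matrix $\Adj_{Q^\times}$ belongs to $\bS(n)$.
\item[(b)] Unless $n=3$ and $Q^\circ$ is one of the quivers
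\begin{equation}\tag{E}\label{eq:E}
\vcenter{\xymatrix{
\cdot\ar@<.5ex>[r]&\cdot\ar@<.5ex>[l]\ar@<.5ex>[r]&\cdot\ar@<.5ex>[l]}}
\qquad\qquad
\vcenter{\xymatrix@C=.5cm@R=.6cm{
&\cdot\ar@<.5ex>[ld]\ar@<.5ex>[rd]&\\
\cdot\ar@<.5ex>[ru]\ar@<.5ex>[rr]&&\cdot\ar@<.5ex>[ll]\ar@<.5ex>[lu]}}
\end{equation}
$Q$ arises from $Q^\times$ by attaching pairwise vertex-disjoint $2$-cycles and
possibly loops.
\end{enumerate}
Each of the disjoint $2$-cycles in {\rm(b)} lies in a block of one of the following
shapes, where the dotted loop may be absent:
\[
\vcenter{\xymatrix{
\circ\ar@<.5ex>[r]&\bullet\ar@<.5ex>[l]\ar@(ur,dr)@{..>}[]}}
\qquad\quad
\vcenter{\xymatrix@R=.4cm@C=.55cm{
&\circ\ar[rd]&\\
\bullet\ar[ru]\ar@<.4ex>[rr]&&\bullet\ar@<.4ex>[ll]\ar[ld]\\
&\circ\ar[lu]&}}
\qquad
\vcenter{\xymatrix@R=.4cm@C=.55cm{
&\bullet\ar[rdd]&\\
&\bullet\ar[rd]&\\
\bullet\ar[ru]\ar[ruu]\ar@<.4ex>[rr]&&\bullet\ar@<.4ex>[ll]\ar[ld]\\
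&\circ\ar[lu]&}}
\qquad
\vcenter{\xymatrix@R=.4cm@C=.55cm{
&\bullet\ar[rdd]&\\
&\bullet\ar[rd]&\\
\bullet\ar[ru]\ar[ruu]\ar@<.4ex>[rr]&&\bullet\ar@<.4ex>[ll]\ar[ld]\ar[ldd]\\
&\bullet\ar[lu]&\\
&\bullet\ar[luu]&}}
\]
\end{mthm}

The exception \eqref{eq:E} is not displayed in the Main Theorem of \cite{Sk}, but it
is present in its proof: these quivers are listed in \cite[Corollary 5.3]{Sk}, and
disjointness is proved for non-zero shadows \cite[Theorem 5.6]{Sk}. The exception
cannot be removed, since the two quivers belong to the principal $2$-blocks of
$\mathrm{SL}_2(5)$ and $\mathrm{SL}_2(3)$, whose basic algebras are GQT algebras
(see \cite{E}).

To our knowledge, the proof in \cite{Sk} is the only one in the literature. It
first bounds the components of the graph formed by the $2$-cycles, and then runs
through the possible valencies of the two ends of a $2$-cycle. About thirty wild
configurations are needed, three of them from Ringel's list of one-relation
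algebras. We prove instead a statement which does not mention valencies
(Proposition \ref{prop:key}): if both ends of $i\tc j$ have further neighbours,
then every path $b\to i\to j$ with $b\ne j$ is closed to a triangle by an arrow
$j\to b$. The list of blocks follows in a few lines. A path which is not closed
gives a tree of type $\bE_6$ in a covering, and comparing dimensions of projective
modules forces the arms of this tree to grow until it is wild.

The basic tools are not new. Wild subcategories of coverings are used in this
setting in \cite{ES,Sk}. The graphs of types $\wt\bA_3$ and $\wt\bD_m$ that we use
occur in \cite[Section 5]{Sk}, and our $\bE_6$ is a part of one of the trees in the
proof of \cite[Lemma 5.10]{Sk}. Sections \ref{sec:3} and \ref{sec:4} consist mainly
of facts from \cite{EHS,Sk}, which we prove again. No result of these papers is
assumed. Beyond textbook material \cite{ASS}, we use only the two general theorems
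(K1) and (K2) stated below.

Section \ref{sec:2} turns tameness into a condition on graphs. Section \ref{sec:3}
draws two consequences of periodicity. Part (a) is proved in Section \ref{sec:4},
and the rest of the theorem in Section \ref{sec:5}.

\section{Preliminaries}\label{sec:2}

In this section $\La=KQ/I$ is any tame algebra. Paths are oriented and are composed
from left to right. We write $v^+$ and $v^-$ for the sets of arrows starting and
ending at a vertex $v$. A \emph{double arrow} is a pair of different arrows with the
same source and the same target; two loops at one vertex count as a double arrow.

\begin{defi}
A path in $Q$ is \emph{free} if its coefficient in every element of $I$ is zero. A
\emph{free quiver} is a finite connected quiver $T$ with a morphism of quivers
$T\to Q$ such that
\begin{enumerate}
\item[(F1)] different arrows of $T$ with a common source, or with a common target,
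have different images;
\item[(F2)] the image of every path in $T$ is free.
\end{enumerate}
\end{defi}

Paths of length at most $1$ are always free. We label the vertices of $T$ by their
images in $Q$. Different vertices of $T$ may have the same image, so coincidences
among labels matter only through (F1) and (F2). To \emph{attach} an arrow at a
vertex $t$ of $T$ means to join $t$ to a new vertex by a copy of that arrow.

We quote two standard theorems.
\begin{enumerate}
\item[(K1)] Let a group $G$ act on a locally bounded $K$-category $\mathcal R$,
freely on the objects. If $\mathcal R/G$ is tame, then so are $\mathcal R$ and all
its full subcategories with finitely many objects
(\cite[Proposition 2]{DS1} and \cite{DS2}).
\item[(K2)] The path algebra of a finite connected quiver without oriented cycles
is tame if and only if the underlying graph is Dynkin or Euclidean \cite{Ga,DF,Na}.
\end{enumerate}

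\begin{prop}\label{prop:free}
The underlying graph of a free quiver is Dynkin or Euclidean.
\end{prop}

\begin{proof}
The non-free paths span an admissible ideal $I'\supseteq I$, so the monomial algebra
$KQ/I'$ is tame. It equals $\mathcal R/\pi_1(Q)$, where $\mathcal R$ is the path
category of the universal covering tree $\wt Q$ of $Q$, modulo the lifts of the
non-free paths. Let $T$ be a free quiver.

If $T$ is a tree, then by (F1) the morphism $T\to Q$ lifts to an embedding
$T\to\wt Q$. By (F2), the full subcategory of $\mathcal R$ on its image is $KT$. Now
apply (K1) and (K2).

If $T$ is not a tree, then it has infinitely many sheets in its universal cover, and
all finite subtrees of this cover are free quivers. A vertex of degree at least $3$
in $T$ would give such a subtree with three branch vertices, contrary to the first
case. So the graph of $T$ is a cycle, that is, of type $\wt\bA_m$.
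\end{proof}

We use the proposition in two forms, both read off from the list of Dynkin and
Euclidean graphs.
\begin{enumerate}
\item[(G1)] A free quiver of Euclidean type is not contained in a larger free quiver.
\item[(G2)] A free quiver containing a tree of type $\bE_6$ is a star with three
arms. The numbers of edges in the arms are, up to order,
\[
(1,2,2),\quad(1,2,3),\quad(1,2,4),\quad(1,2,5),\quad(1,3,3)\quad\text{or}\quad(2,2,2).
\]
\end{enumerate}

\begin{lemma}\label{lem:deg}
If there is a double arrow from $u$ to $v$, then no further arrow starts at $u$ or
ends at $v$. Moreover, $|x^+|\leqslant4$ and $|x^-|\leqslant4$ for every vertex $x$.
\end{lemma}

\begin{proof}
A double arrow gives a free quiver of type $\wt\bA_1$. Four arrows with a common
source, or with a common target, give one of type $\wt\bD_4$. Apply (G1).
\end{proof}

\begin{lemma}\label{lem:D}
Let $p$ be a free path of positive length from $u$ to $v$, where $|u^+|\geqslant3$
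and $|v^-|\geqslant3$. Then $|u^+|=|v^-|=3$, and the following holds.
\begin{enumerate}
\item[(i)] An arrow $u\to x$ other than the first arrow of $p$ is the only arrow
ending at $x$.
\item[(ii)] An arrow $\delta\colon y\to v$ other than the last arrow of $p$ is the
only arrow starting at $y$, and no path of length $2$ ending with $\delta$ is free.
\end{enumerate}
\end{lemma}

\begin{proof}
To a copy of $p$ attach any two further arrows of $u^+$ at its beginning and any two
further arrows of $v^-$ at its end. This is a free quiver of type $\wt\bD_m$. If one
of the assertions failed, we could attach one more arrow, against (G1).
\end{proof}

\section{Tame symmetric algebras of period four}\label{sec:3}

From now on $\La=KQ/I$ is a GQT algebra. So is $\La^{\mathrm{op}}$, hence every
statement has a dual, obtained by reversing all arrows. For a vertex $v$, let $S_v$
be the simple module and $P_v=e_v\La$ its projective cover, which is also its
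injective envelope. Put
\[
w_v=\dim_KP_v,\qquad P_v^+=\bigoplus_{v\to u}P_u,\qquad P_v^-=\bigoplus_{u\to v}P_u,
\]
with one summand for each arrow. Since $\Omega^2S_v\cong\Omega^{-2}S_v$, the minimal
projective presentation and the minimal injective copresentation of $S_v$ splice to
an exact sequence
\[
0\to S_v\to P_v\to P_v^-\to P_v^+\to P_v\to S_v\to0 .
\]
Here $P_v^-$ is the projective cover and $P_v^+$ the injective envelope of
$\Omega^2S_v$. The first lemma goes back to \cite[Section 2]{EHS}.

\begin{lemma}\label{lem:w}
The modules $P_v^+$ and $P_v^-$ have the same dimension vector, and
\[
\sum_{v\to u}w_u=\sum_{u\to v}w_u>w_v .
\]
\end{lemma}

\begin{proof}
The equalities follow from exactness. The non-zero module $\Omega^2S_v$ has
dimension $\dim_KP_v^+-w_v+1$. If the inequality fails, then $\Omega^2S_v\cong S_u$
for some $u$, and so $\Omega^2S_u\cong S_v$. Hence $P_v^\pm\cong P_u$ and
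$P_u^\pm\cong P_v$. Thus $Q$ is an oriented cycle with vertex set $\{u,v\}$, and
$\La$ is a Nakayama algebra. But Nakayama algebras are representation-finite.
\end{proof}

The second lemma supplies free paths. Part (i) is a form of
\cite[Proposition 4.1 and Lemma 4.5]{EHS}; the proof is the usual count of minimal
relations, as in \cite{Bo}.

\begin{lemma}\label{lem:rel}
Let $u,v$ be vertices of $Q$.
\begin{enumerate}
\item[(i)] If there is no arrow $v\to u$, then a path from $u$ to $v$ is free as
soon as its proper subpaths are free. In particular, all paths of length $2$ from
$u$ to $v$ are then free.
\item[(ii)] Suppose that $q_{vu}\leqslant1$, and let $\gamma\colon u\to x$ and
$\sigma,\sigma'\colon x\to v$ be three different arrows. After an invertible linear
substitution of $\sigma,\sigma'$, the path $\gamma\sigma$ is free.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ be the ideal of $KQ$ generated by the arrows. The projective cover of
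$\rad P_u=e_uR/e_uI$ is $e_uR/e_uRI\cong P_u^+$. So $\Omega^2S_u\cong e_uI/e_uRI$,
and the top of this module is $e_uI/e_u(RI+IR)$. This is also the top of $P_u^-$.
Therefore the space
\[
V=e_uIe_v/e_u(RI+IR)e_v
\]
has dimension $q_{vu}$. If the proper subpaths of a path $p$ from $u$ to $v$ are
free, then $p$ occurs in no element of $RI+IR$, so taking the coefficient of $p$ is
a linear form on $V$. In (i) we have $V=0$, and so $p$ is free. In (ii) it follows
that the projection of $I$ to $K\gamma\sigma\oplus K\gamma\sigma'$ has an image of
dimension at most $1$. Choose the basis $\sigma,\sigma'$ so that this image lies in
$K\gamma\sigma'$.
\end{proof}

\section{Periodicity shadows}\label{sec:4}

We recall the definition from \cite[Section 4]{Sk}.

\begin{defi}
A square integer matrix $M$ is a \emph{tame periodicity shadow} if
\begin{enumerate}
\item[(PS1)] $M$ is skew-symmetric and singular;
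\item[(PS2)] every non-zero row has both a positive and a negative entry;
\item[(PS3)] $MN=0$ for some symmetric matrix $N$ with non-negative integer entries
and no zero column;
\item[(T1)] all entries have absolute value at most $2$;
\item[(T2)] an entry $2$ is the only positive entry of its row, and an entry $-2$ is
the only negative entry of its row;
\item[(T3)] each of the values $1$ and $-1$ occurs at most four times in any row.
\end{enumerate}
\end{defi}

Let $\bS(n)$ be the set of all tame periodicity shadows of size $n$. It is finite by
(T1). As $\Adj_{Q^\times}=\Adj_Q$, part (a) of the Main Theorem is the following
statement, for which we follow \cite{Sk}.

\begin{prop}\label{prop:a}
The matrix $\Adj_Q$ is a tame periodicity shadow.
\end{prop}

\begin{proof}
The Cartan matrix $C_\La$ is symmetric, and its rows are the dimension vectors of
the modules $P_v$. So Lemma \ref{lem:w} gives $\Adj_Q\cdot C_\La=0$, whence (PS1)
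and (PS3). It also shows that $\Adj_Q$ annihilates the positive vector $(w_v)$,
whence (PS2). Conditions (T1)--(T3) follow from Lemma \ref{lem:deg}.
\end{proof}

\section{Proof of the Reconstruction Theorem}\label{sec:5}

We begin with disjointness.

\begin{lemma}\label{lem:single}
If $i\tc j$ is a $2$-cycle, then no double arrow starts or ends at $i$ or at $j$.
\end{lemma}

\begin{proof}
By symmetry and duality it suffices to exclude a double arrow starting at $i$. By
Lemma \ref{lem:deg} it would end at $j$, and there would be no loop at $i$. Then all
paths $i\to j\to i$ are free by Lemma \ref{lem:rel}(i). So an arrow $j\to i$ can be
attached at the sink of the free quiver $i\rightrightarrows j$, against (G1).
\end{proof}

\begin{lemma}\label{lem:disjoint}
If two different $2$-cycles share a vertex, then $Q^\circ$ is one of the quivers
\eqref{eq:E}.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:single}, the $2$-cycles are $j\tc i\tc k$ with $j\neq k$. We claim
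that no arrow joins $\{i,j,k\}$ to another vertex. If there is a loop at $i$, this
is Lemma \ref{lem:D} applied to the loop.

Otherwise the paths $i\to j\to i$ and $i\to k\to i$ are free. They form a free
quiver of type $\wt\bA_3$ whose source and sink are both labelled $i$. By (G1), no
further arrow starts or ends at $i$. For an arrow $j\to y$ with $y\notin\{i,j,k\}$
there is thus no arrow $y\to i$. So $i\to j\to y$ is free and $j\to y$ can be
attached, against (G1). The claim follows by symmetry and duality.

Since $Q$ is connected, its vertices are $i,j,k$. Lemma \ref{lem:w} at $j$ gives
$q_{jk}=q_{kj}$, and this number is $0$ or $1$ by Lemma \ref{lem:single}.
\end{proof}

This proves part (b). It also recovers the bound in
\cite[Corollaries 5.3 and 5.4]{Sk}.

\begin{cor}
If $\Adj_Q=0$, in particular if $C_\La$ is non-singular, then $Q$ has at most three
vertices.
\end{cor}

\begin{proof}
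Every arrow of the connected quiver $Q^\circ$ lies in a $2$-cycle. If there are more
than two vertices, then Lemma \ref{lem:disjoint} applies.
\end{proof}

For the rest of the paper we assume that the $2$-cycles of $Q$ are pairwise
disjoint, and we fix one of them, $i\tc j$. Consider the following sets of vertices
$v\notin\{i,j\}$:
\[
A=\{v: i\to v\},\quad B=\{v: v\to i\},\quad C=\{v: j\to v\},\quad D=\{v: v\to j\}.
\]
Write $w(X)=\sum_{v\in X}w_v$. Disjointness and Lemmas \ref{lem:w} and
\ref{lem:single} give
\begin{equation}\label{eq:bal}
A\cap B=C\cap D=\emptyset,\qquad w(A)=w(B),\qquad w(C)=w(D).
\end{equation}
There are two symmetries. Exchanging $i$ and $j$ swaps $A$ with $C$ and $B$ with
$D$. Duality swaps $A$ with $B$ and $C$ with $D$.

\begin{prop}\label{prop:key}
If $A,B,C,D$ are non-empty, then there is no loop at $i$ or $j$, and $A=D$, $B=C$.
\end{prop}

\begin{proof}
Suppose there is a loop at $i$. Then $|i^+|,|i^-|\geqslant3$, and Lemma
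\ref{lem:D}(i), applied to the loop, says that $i\to j$ is the only arrow ending at
$j$. This contradicts $D\ne\emptyset$. So there is no loop at $i$, and likewise none
at $j$. Hence the paths $i\to j\to i$ and $j\to i\to j$ are free.

By the symmetries it is enough to prove $B\subseteq C$. Suppose that
$b\in B\setminus C$, and pick $c\in C$ and $d\in D$. There is no arrow $j\to b$, so
$b\to i\to j$ is free. Thus
\[
T\colon\qquad
\vcenter{\xymatrix@R=.5cm{
&&b\ar[d]&&\\
c&j\ar[l]\ar[r]&i\ar[r]&j&d\ar[l]}}
\]
is a free quiver of type $\bE_6$, for every presentation of $\La$. We speak of its
$b$-arm, $c$-arm and $d$-arm, and we shall prolong them until (G2) fails.

\smallskip
\emph{Step 1: the sets $A,B,C,D$.}
A second element of $C$ or of $D$ would give $T$ a second branch vertex, and a second
element of $B\setminus C$ would give it a fourth arm. So (G2) yields the implication
\[
B\not\subseteq C\ \Longrightarrow\ |C|=|D|=|B\setminus C|=1 .
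\]
By its symmetric versions, $|A\setminus D|\leqslant1$, and either $|A|=|B|=1$ or
both $C\subseteq B$ and $D\subseteq A$. In the latter case $B=\{b,c\}$, and $A\ne D$
because $w(A)=w(B)>w(C)=w(D)$. Hence $C=\{c\}$, $D=\{d\}$, and for some vertex $a$
we have
\[
\text{(I)}\quad A=\{a\},\ B=\{b\},\qquad\text{or}\qquad
\text{(II)}\quad A=\{a,d\},\ B=\{b,c\},\ a\neq d .
\]
In both cases $b\neq c$, and \eqref{eq:bal} gives
\begin{equation}\label{eq:w}
w_a=w_b,\qquad w_c=w_d .
\end{equation}

\smallskip
\emph{Step 2: no double arrow starts at $c$ or ends at $b$.}
Let $\sigma,\sigma'\colon c\to y$ be a double arrow. As $q_{yj}\leqslant1$, by Lemma
\ref{lem:rel}(ii) we may assume that $j\to c\xrightarrow{\sigma}y$ is free. Then the
$c$-arm can be prolonged indefinitely by the zigzag
\[
c\xrightarrow{\ \sigma\ }y\xleftarrow{\ \sigma'}c\xrightarrow{\ \sigma\ }y
\xleftarrow{\ \sigma'}\cdots,
\]
against (G2). Now let $\sigma,\sigma'\colon x\to b$ be a double arrow. Then $x\ne c$
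by the above and $x\neq i$ by Lemma \ref{lem:single}, so there is no arrow $j\to x$.
As $q_{ix}\leqslant1$, by the dual of Lemma \ref{lem:rel}(ii) we may assume that
$x\xrightarrow{\sigma}b\to i$ is free. Then $x\xrightarrow{\sigma}b\to i\to j$ is
free by Lemma \ref{lem:rel}(i), and a zigzag prolongs the $b$-arm indefinitely.

\smallskip
\emph{Step 3: there is an arrow $x\to b$ with $x\neq a$. Every such arrow has $x=c$
in case {\rm(I)} and $x=d$ in case {\rm(II)}. In case {\rm(I)} also $b\neq d$.}

At most one arrow goes from $a$ to $b$, and $w_a=w_b$, so such an arrow exists by the
inequality in Lemma \ref{lem:w}. Note that $x\neq i,j$, since $b\notin A\cup C$.

In case (II), apply Lemma \ref{lem:D}(ii) to the path $i\to j\to i$. It shows that
$x\to b\to i$ is not free. So there is an arrow $i\to x$, which forces $x=d$.

In case (I), the equality $w_c=w_d$ gives in the same way an arrow $c\to y$ with
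$y\ne d$. Also $y\neq i$, since $c\notin B$. So there is no arrow $y\to j$, the path
$j\to c\to y$ is free, and the $c$-arm can be prolonged to length $3$. By (G2), the
$b$-arm cannot be prolonged at all. In particular $b\neq d$, for otherwise we could
attach $b\to j$ at $b$. For the same reason the path $x\to b\to i\to j$ is not free.
Its proper subpaths are free, because $x\notin\{a,j\}$ means that there is no arrow
$i\to x$. So there is an arrow $j\to x$, which forces $x=c$.

\smallskip
\emph{Step 4: there is an arrow $a\to b$.}
Suppose there is none. If $a\neq d$, then there is no arrow $a\to j$ either. So
$b\to i\to a$ and $j\to i\to a$ are free, and $i\to a$ gives $T$ a fourth arm,
against (G2). If $a=d$, we are in case (I), and by Steps 2 and 3 the only arrow
ending at $b$ is $c\to b$. But $w_c=w_b$ by \eqref{eq:w}, against Lemma \ref{lem:w}.

\smallskip
\emph{Step 5: the contradiction.}
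By Steps 3 and 4, one arm of $T$ can be prolonged to length $4$. Read from the
centre, it is
\[
\text{(I)}\quad i\leftarrow j\to c\to b\leftarrow a,\qquad\qquad
\text{(II)}\quad i\to j\leftarrow d\to b\leftarrow a .
\]
The two arrows ending at $b$ are different because $x\neq a$ in Step 3. The only new
path of length greater than $1$ is $j\to c\to b$ in case (I), and it is free because
$b\notin\{i,d\}$.

If $a=d$, we are in case (I), and this arm continues to
\[
i\leftarrow j\to c\to b\leftarrow a\to j\leftarrow i .
\]
We obtain a free star with arms $(1,2,6)$, against (G2).

If $a\neq d$, then $a\in A\setminus D$. So the whole argument applies also to
$\La^{\mathrm{op}}$, with $(b,a,d,c)$ in place of $(a,b,c,d)$. This prolongs the
other long arm of $T$ to
\[
\text{(I)}\quad i\to j\leftarrow d\leftarrow a\to b,\qquad\qquad
\text{(II)}\quad i\leftarrow j\to c\leftarrow a\to b .
\]
The two vertices labelled $j$ remain a source and a sink, so no path passes through
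them, and both prolongations can be made at once. We obtain a free star with arms
$(1,4,4)$, again against (G2).
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Parts (a) and (b) are Proposition \ref{prop:a} and Lemma \ref{lem:disjoint}. It
remains to find a block containing $i\tc j$.

Suppose one of $A,B,C,D$ is empty. By \eqref{eq:bal}, after exchanging $i$ and $j$
if necessary, $C=D=\emptyset$. By Lemma \ref{lem:single}, the arrows at $j$ are
those of the $2$-cycle and at most one loop. This is the first block.

Otherwise $A=D$ and $B=C$ by Proposition \ref{prop:key}, and these two sets are
disjoint. The arrows at $i$ and $j$ are exactly those of the $2$-cycle, of one path
$i\to a\to j$ for each $a\in A$, and of one path $j\to b\to i$ for each $b\in B$.
If $|A|\geqslant2$, then Lemma \ref{lem:D} applies to the arrow $i\to j$. It shows
that $|A|=2$ and that the only arrows at a vertex $a\in A$ are $i\to a$ and
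$a\to j$. So both vertices of $A$ can be coloured black. The same holds for $B$,
using the arrow $j\to i$. We obtain the second, third or fourth block according as
none, one or both of $A,B$ have two elements.
\end{proof}

\end{document}
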